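\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Rsf}{\mathsf{R}}
\newcommand{\fo}{{\alpha\cdot\beta}}
\newcommand{\tr}{{[\alpha]\beta}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Rough differential equations on manifolds via a dilation argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of the results of B\v{e}lohl\'avek and \v{C}oupek on differential equations on smooth manifolds driven by level-2 branched rough paths: local existence, global existence for compactly supported coefficients, uniqueness, and the characterization of invariant submanifolds. Everything is deduced from one a priori bound for a single path. Existence follows from it by compactness. Invariance follows from the same bound once the normal directions are dilated, and uniqueness is the invariance of the diagonal. No stability estimate for solutions or for their approximations is needed.
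\end{abstract}

\keywords{Branched rough path, Davie solution, A priori estimate, Uniqueness, Invariant submanifold}
\subjclass[2020]{60L20, 34F05}

\maketitle
\tableofcontents

\section{Introduction}

This article gives a simpler proof of the main results of B\v{e}lohl\'avek and \v{C}oupek \cite{BelCou26}. These say that the rough differential equation (RDE) defined by an admissible rough velocity field on a manifold is uniquely solvable, and that it preserves a properly embedded submanifold exactly when the field is tangent to it. We keep their hypotheses, including arbitrary $p\in[1,3)$ and an arbitrary control, and we use no theorem of rough path theory.

\subsection{State of the art}

\subsubsection{RDEs in Euclidean space}
Lyons \cite{Lyo98} and Gubinelli \cite{Gub04} solve RDEs by constructing a rough integral and iterating it; see also \cite{FriHai20}. Davie \cite{Dav08} dispenses with the integral. He defines a solution by a local expansion and obtains existence from an a priori bound for the Euler scheme.

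In Davie's setting, there are two standard routes to uniqueness. The first subtracts the expansions of two solutions and controls the result by four-point Taylor estimates \cite[Lemma 3.5 and Theorem 3.6]{Dav08}. The second shows that compositions of approximate steps are Lipschitz uniformly in the partition, and compares a given solution with these compositions by a telescoping sum \cite[Theorem 3.3]{Dav08}. Uniform Lipschitz bounds also underlie the flow constructions of Bailleul \cite{Bai15} and of Brault and Lejay \cite{BraLej21}. The shortest earlier argument known to us is Davie's version of the second route, where the Lipschitz bound comes from applying the a priori bound to the linearized scheme \cite[Lemma 3.4(b)]{Dav08}.

\subsubsection{RDEs on manifolds}
Equations with non-geometric drivers are treated in \cite{ArmBriCasFer22, Fer22} by means of a connection. Kern and Lyons \cite{KerLyo23} localize Bailleul's construction and obtain flows for H\"older rough paths over a general class of Hopf algebras. B\v{e}lohl\'avek and \v{C}oupek \cite{BelCou26} add a term to Davie's expansion which makes it independent of coordinates. Their proof of well-posedness takes the first route above and uses one discrete and one continuous sewing lemma. In a chart, their equation can also be read as a classical RDE with a drift driven by the bracket of the rough path, but this only passes the analytic work to the Euclidean theory.

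\subsubsection{Invariance of submanifolds for RDEs}
Invariant sets for geometric drivers are studied in \cite{CouMar17}, and invariant submanifolds for drivers with a prescribed bracket in \cite{Tap24}. The criterion proved below is \cite[Theorem 5.1]{BelCou26}. There, its sufficiency is derived from existence on the submanifold and uniqueness in the ambient manifold.

\subsection{Current approach and description of results}
Theorem~\ref{thm:main} below comprises Theorems 4.25, 4.27, and 4.30 of \cite{BelCou26}, together with their Euclidean cases, Theorems 4.12 and 4.20. Theorem~\ref{thm:invariance} is the invariance criterion.

We reverse the usual order and deduce uniqueness from invariance. The point is that the constant in Davie's expansion, once it is finite, is bounded in terms of the coefficients and the driver alone (Lemma~\ref{lem:apriori}). Suppose that a solution $(y,z)$ of an equation tangent to $\{z=0\}$ starts on this subspace and, within a short time, reaches the maximal distance $\lambda>0$ from it. Then $(y,z/\lambda)$ travels a distance at least one. By tangency, however, it solves an equation whose coefficients are bounded independently of $\lambda$, so it cannot travel that far in a short time (Proposition~\ref{prop:dilation}). Taking for $z$ the difference of two solutions gives uniqueness.

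This argument replaces the four-point estimates and the second sewing lemma of the first route. It also replaces the linearized scheme, the Lipschitz bound, and the telescoping comparison of the second route, and it makes a separate proof of invariance unnecessary. The remaining steps are shortened as well. One Taylor expansion yields both the change of charts and the three-point inequality behind the a priori bound. That bound is proved for Euler schemes and for solutions at once, without induction and without conditions on the partition. Finally, local solutions are glued end to end by the three-point inequality, with no appeal to uniqueness.

Several ingredients are borrowed. The Euler scheme, the splitting of an interval at half of its control, the use of compactness, and the idea of applying the a priori bound to an enlarged system are due to Davie \cite{Dav08}, whose work is the closest to ours. Rescaled differences of Picard iterates occur as components of an enlarged system in the proof of Lyons' universal limit theorem; see \cite[Chapter 5]{LyoCarLev07}. Inequalities such as \eqref{eq:three-point}, and the absorption of an optimal constant, are familiar from sewing arguments; see \cite{BraLej21} and \cite[Lemma 4.23]{BelCou26}. The dilation is the coordinate form of the deformation to the normal cone. The framework, the change-of-variables formula, and the proof that tangency is necessary follow \cite{BelCou26}. Our contribution is the dilation proof of invariance and uniqueness and the resulting reduction to a single estimate.

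\subsection{Organization of the article}
Section~\ref{sec:setting} contains the definitions. Existence and uniqueness are proved in Section~\ref{sec:RDEs}, and the invariance criterion in Section~\ref{sec:invariance}.

\subsection{Notation and conventions}
Manifolds are $C^\infty$, finite-dimensional, Hausdorff, and without boundary. The labels $\alpha,\beta$ range over $\{1,\ldots,n\}$ and are summed over when repeated. We write $|\cdot|$ for the Euclidean norm and $\|\phi\|_k$ for the largest supremum norm of the derivatives of $\phi$ of order $0,\ldots,k$. For $P\subseteq\Rsf$, we put $\Delta P:=\{(s,t)\in P^2:s\le t\}$.

\section{Branched rough paths and rough velocity fields}
\label{sec:setting}

We state the definitions of \cite{BelCou26} in coordinates. The index $\tau$ runs over the one-vertex trees $\alpha$, the two-vertex forests $\fo=\beta\cdot\alpha$, and the two-vertex trees $\tr$ with root $\beta$.

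\subsection{Branched rough paths}
A \emph{control} is a continuous function $\omega:\Delta[S,T]\to[0,\infty)$ that vanishes on the diagonal and satisfies $\omega(s,u)+\omega(u,t)\le\omega(s,t)$ for $s\le u\le t$. Given $p\in[1,3)$, we abbreviate
\[
	\rho_{st}:=\omega(s,t)^{1/p}.
\]
This quantity is bounded, does not decrease when $[s,t]$ is enlarged, and tends to zero uniformly as $t-s\to0$.

\begin{definition}
A \emph{branched rough path} $X$ on $[S,T]$ with regularity $p$ and control $\omega$ consists of real functions $X^\alpha$ and $X^{\tr}$ on $\Delta[S,T]$ such that, for some constant $C_X$ and all $s\le u\le t$,
\begin{gather}
	\label{eq:chen}
	X^\alpha_{st}=X^\alpha_{su}+X^\alpha_{ut},
	\qquad
	X^{\tr}_{st}=X^{\tr}_{su}+X^{\tr}_{ut}+X^\alpha_{su}X^\beta_{ut},
	\\
	\notag
	|X^\alpha_{st}|\le C_X\rho_{st},
	\qquad
	|X^{\tr}_{st}|\le C_X\rho_{st}^2.
\end{gather}
The remaining component is the product $X^{\fo}:=X^\alpha X^\beta$.
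\end{definition}

\subsection{Rough velocity fields}
A \emph{field} on an open set $O\subseteq\Rsf^m$ is a family $f=(f_\tau)$ of smooth maps $O\to\Rsf^m$. For a smooth map $\phi$ on $O$, define the family $\phi_*f$ of maps on $O$ by
\begin{equation}
\label{eq:push}
	(\phi_*f)_\alpha:=D\phi\,f_\alpha,
	\qquad
	(\phi_*f)_{\fo}:=D\phi\,f_{\fo}+D^2\phi(f_\alpha,f_\beta),
	\qquad
	(\phi_*f)_{\tr}:=D\phi\,f_{\tr}.
\end{equation}

\begin{definition}
A \emph{rough velocity field} on a manifold $M$ assigns to each chart $(U,x)$ a field on $x(U)$, in such a way that the fields $f$ and $\tilde f$ assigned to charts $x$ and $\tilde x$ satisfy $\tilde f\circ\phi=\phi_*f$ for $\phi=\tilde x\circ x^{-1}$. Its \emph{support} is the closure of the set where some $f_\tau$ is nonzero. It is \emph{admissible} if, in the charts,
\begin{equation}
\label{eq:admissible}
	Df_\beta\,f_\alpha=f_{\fo}+f_{\tr}\qquad\text{for all }\alpha,\beta.
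\end{equation}
\end{definition}

Rough velocity fields are thus the smooth sections of the bundle $R^2_nM$ of \cite{BelCou26}. Condition \eqref{eq:admissible} does not depend on the chart, because differentiating $\tilde f_\beta\circ\phi=D\phi\,f_\beta$ along $f_\alpha$ gives
\[
	(D\tilde f_\beta\,\tilde f_\alpha)\circ\phi=D\phi\,Df_\beta\,f_\alpha+D^2\phi(f_\alpha,f_\beta).
\]

Admissible fields are easy to localize. Let $f$ be admissible on $O$, let $Q\subseteq O$ be compact, and let $\chi\in C_c^\infty(O)$ equal one near $Q$. The \emph{cut-off of $f$ near $Q$} is given by
\begin{equation}
\label{eq:cutoff}
	\hat f_\alpha:=\chi f_\alpha,
	\qquad
	\hat f_{\fo}:=\chi f_{\fo},
	\qquad
	\hat f_{\tr}:=D\hat f_\beta\,\hat f_\alpha-\hat f_{\fo}.
\end{equation}
It is a compactly supported admissible field on $\Rsf^m$ that agrees with $f$ near $Q$. The norms $\|\hat f_\tau\|_3$ are bounded in terms of $\chi$ and the derivatives of $f$ of order at most four on the support of $\chi$.

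\section{RDEs on manifolds}
\label{sec:RDEs}

Throughout this section, $X$ is a branched rough path on $[S,T]$ with regularity $p\in[1,3)$ and control~$\omega$.

\subsection{Integral curves}
For a field $f$ on $O\subseteq\Rsf^m$, a set $P\subseteq[S,T]$, and a map $y:P\to O$, put
\begin{equation}
\label{eq:F}
	F_{st}:=f_\alpha X^\alpha_{st}+\tfrac12f_{\fo}X^\alpha_{st}X^\beta_{st}+f_{\tr}X^{\tr}_{st},
	\qquad
	R_{st}:=y_t-y_s-F_{st}(y_s).
\end{equation}

\begin{definition}
\label{def:solution}
A continuous map $y:I\to O$ on a compact interval $I\subseteq[S,T]$ is a \emph{solution} for $f$ if $|R_{st}|\le K\rho_{st}^3$ on $\Delta I$ for some $K<\infty$. A continuous curve $Y$ in $M$ is an \emph{integral curve} of a rough velocity field, driven by $X$, if $x\circ Y|_I$ is a solution for the field in the chart $(U,x)$ whenever $I$ is a compact interval and $Y(I)\subseteq U$.
\end{definition}

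\begin{theorem}
\label{thm:main}
Let $f$ be an admissible rough velocity field on a manifold $M$ and let $Y_0\in M$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For some $\varepsilon>0$, there is an integral curve $Y:[S,(S+\varepsilon)\wedge T]\to M$ of $f$ driven by $X$ with $Y(S)=Y_0$.
\item If $f$ has compact support, there is such a curve on all of $[S,T]$.
\item Two integral curves $[S,T]\to M$ of $f$ driven by $X$ that agree at $S$ are equal.
\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{sec:manifold}.

\subsection{The a priori bound}
\label{sec:apriori}
In this subsection and the next, $f$ is a compactly supported admissible field on $\Rsf^m$ with $\max_\tau\|f_\tau\|_3\le B$. The constants $C$, $L$, $\eta$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on $B$, $m$, and the driver $(X,p,\omega)$. In particular,
\begin{equation}
\label{eq:F-bounds}
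	\|F_{st}\|_3\lesssim\rho_{st},
	\qquad
	\|F_{st}-f_\alpha X^\alpha_{st}\|_3\lesssim\rho_{st}^2.
\end{equation}
Replacing $f$ by $\phi_*f$ in the definition of $F_{st}$ gives
\[
	F^\phi_{st}:=D\phi\,F_{st}+\tfrac12D^2\phi(f_\alpha,f_\beta)X^\alpha_{st}X^\beta_{st}.
\]

\begin{lemma}
\label{lem:taylor}
Let $y:P\to\Rsf^m$ be any map on a set $P\subseteq[S,T]$ and let $\phi\in C_c^\infty(\Rsf^m,\Rsf^m)$. For all $s\le u\le t$ in $P$,
\begin{gather}
	\label{eq:chain}
	|\phi(y_t)-\phi(y_s)-F^\phi_{st}(y_s)|\lesssim\|\phi\|_3\,\bigl(|R_{st}|+\rho_{st}^3\bigr),
	\\
	\label{eq:three-point}
	|R_{st}|\le(1+C\rho_{st})|R_{su}|+|R_{ut}|+C\rho_{st}^3.
\end{gather}
\end{lemma}

\begin{proof}
Put $h:=F_{st}(y_s)$, so that $|\phi(y_t)-\phi(y_s+h)|\lesssim\|\phi\|_3|R_{st}|$. Expand $\phi(y_s+h)$ to second order at $y_s$, and replace $h$ by $f_\alpha(y_s)X^\alpha_{st}$ in the quadratic term. By \eqref{eq:F-bounds}, each of these two steps costs $O(\|\phi\|_3\rho_{st}^3)$. This proves \eqref{eq:chain}.

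Now take $\phi:=F_{ut}$, for which $\|\phi\|_3\lesssim\rho_{st}$. By \eqref{eq:chen} and the symmetry of $f_{\fo}$, then by \eqref{eq:admissible}, and then by \eqref{eq:F-bounds},
\[
	F_{st}-F_{su}-F_{ut}
	=(f_{\fo}+f_{\tr})X^\alpha_{su}X^\beta_{ut}
	=Df_\beta\,f_\alpha\,X^\alpha_{su}X^\beta_{ut}
	=F^\phi_{su}+O(\rho_{st}^3).
\]
Consequently,
\[
	R_{st}-R_{su}-R_{ut}=\phi(y_u)-\phi(y_s)-F^\phi_{su}(y_s)+O(\rho_{st}^3),
\]
and \eqref{eq:three-point} follows from \eqref{eq:chain} for the pair $(s,u)$.
\end{proof}

A \emph{gap} of $P$ is a pair $u<v$ of points of $P$ with no point of $P$ between them. The next lemma will be used for finite sets and for intervals, which have no gaps.

\begin{lemma}[A priori bound]
\label{lem:apriori}
There are $\eta>0$ and $L<\infty$, depending only on $B$, $m$, and the driver, with the following property. Let $P\subseteq[S,T]$ be compact with diameter at most $\eta$, and let $y:P\to\Rsf^m$. Suppose that $R$ vanishes on the gaps of $P$ and that $|R_{st}|\le K\rho_{st}^3$ on $\Delta P$ for some $K<\infty$. Then
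\begin{equation}
\label{eq:apriori}
	|R_{st}|\le L\rho_{st}^3
	\quad\text{and}\quad
	|y_t-y_s|\le L\rho_{st}
	\qquad\text{for all }(s,t)\in\Delta P.
\end{equation}
\end{lemma}

\begin{proof}
Since $p<3$, we can fix $\kappa\in(2^{1-3/p},1)$ and then $\eta>0$ such that $(2+C\rho_{st})2^{-3/p}\le\kappa$ whenever $t-s\le\eta$. Let $K$ be the least constant for which the hypothesis holds.

Given $(s,t)\in\Delta P$, choose $r\in[s,t]$ with $\omega(s,r)=\frac12\omega(s,t)$, and put
\[
	u:=\max(P\cap[s,r]),\qquad v:=\min(P\cap[r,t]).
\]
Either $u=v$ or $(u,v)$ is a gap, so $R_{uv}=0$. By superadditivity, $\omega(s,u)$ and $\omega(v,t)$ are at most $\frac12\omega(s,t)$. Applying \eqref{eq:three-point} to $(s,u,t)$ and to $(u,v,t)$, we get
\[
	|R_{st}|\le(1+C\rho_{st})|R_{su}|+|R_{vt}|+2C\rho_{st}^3\le(\kappa K+2C)\rho_{st}^3.
\]
Hence $K\le\kappa K+2C$, that is, $K\le2C/(1-\kappa)$. This is the first estimate. The second follows from it and \eqref{eq:F-bounds} after enlarging $L$.
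\end{proof}

\subsection{Existence in \texorpdfstring{$\Rsf^m$}{Rm}}

\begin{proposition}
\label{prop:existence}
For every $\xi\in\Rsf^m$ and every interval $I=[a,b]\subseteq[S,T]$ of length at most $\eta$, there is a solution $y:I\to\Rsf^m$ for $f$ with $y_a=\xi$ that satisfies \eqref{eq:apriori} on $\Delta I$.
\end{proposition}

\begin{proof}
By Tychonoff's theorem, the maps $y:I\to\Rsf^m$ with $|y_t-\xi|\le L\rho_{at}$ for all $t$ form a compact space under pointwise convergence. For a finite set $P$ with $a\in P\subseteq I$, let $A_P$ be the closed subset of maps that satisfy \eqref{eq:apriori} on $\Delta P$.

To see that $A_P$ is nonempty, define $y$ on $P$ by the Euler scheme: $y_a:=\xi$ and $y_v:=y_u+F_{uv}(y_u)$ for each gap $(u,v)$. If $\rho_{st}=0$, then $F_{st}$ and all the steps between $s$ and $t$ vanish, so $R_{st}=0$. As $P$ is finite, some finite $K$ therefore exists and Lemma~\ref{lem:apriori} applies. Extending $y$ by $\xi$ outside $P$ gives an element of $A_P$.

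Since $A_{P\cup P'}\subseteq A_P\cap A_{P'}$, compactness yields a map that lies in every $A_P$. It starts at $\xi$ and satisfies \eqref{eq:apriori} on $\Delta I$, so it is continuous and is a solution.
\end{proof}

\subsection{Invariance of a subspace}
The following statement gives both uniqueness and the invariance of submanifolds. For a field $g$ on $\Rsf^k\times\Rsf^\ell$, we write $g_\tau=(g'_\tau,g''_\tau)$ for the components in the two factors.

\begin{proposition}[Dilation]
\label{prop:dilation}
Let $g$ be an admissible field on $\Rsf^k\times\Rsf^\ell$ with $g''_\tau(\cdot,0)=0$ for all $\tau$. Let $(y,z)$ be a solution for $g$ on $[a,b]$, where $a<b$, with $z_a=0$. Then $z=0$ on $[a,c]$ for some $c\in(a,b]$.
\end{proposition}

\begin{proof}
Let $0<\lambda\le1$. In the linear coordinates $(y,w)=(y,z/\lambda)$, the field $g$ becomes the admissible field
\[
	g^\lambda_\tau(y,w)
	=\bigl(g'_\tau(y,\lambda w),\ \lambda^{-1}g''_\tau(y,\lambda w)\bigr)
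	=\Bigl(g'_\tau(y,\lambda w),\ \int_0^1D_zg''_\tau(y,\theta\lambda w)\,w\,\mathrm{d}\theta\Bigr).
\]
The path $(y,z/\lambda)$ is a solution for $g^\lambda$, since its remainder is that of $(y,z)$ with the second component divided by $\lambda$. The integral formula shows that $g^\lambda$ and each of its derivatives are bounded on compact sets uniformly in $\lambda$. Cut off all the fields $g^\lambda$ near $Q:=y([a,b])\times\{|w|\le1\}$, using the same function $\chi$ in \eqref{eq:cutoff}. The cut-offs have a common bound $B$, so Lemma~\ref{lem:apriori} holds for all of them with the same $\eta$ and $L$.

Choose $c\in(a,b]$ so close to $a$ that $c-a\le\eta$, $L\rho_{ac}<1$, and $|z|\le1$ on $[a,c]$. Suppose that $\lambda:=\max_{[a,c]}|z|$ is positive. On $[a,c]$, the path $(y,z/\lambda)$ stays in $Q$, so it is a solution for the cut-off of $g^\lambda$. Lemma~\ref{lem:apriori} with $P=[a,c]$ gives the contradiction
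\[
	1=\max_{t\in[a,c]}\Bigl|\frac{z_t}{\lambda}-\frac{z_a}{\lambda}\Bigr|\le L\rho_{ac}<1.
	\qedhere
\]
\end{proof}

\subsection{Existence and uniqueness on manifolds}
\label{sec:manifold}
Now let $f$ be an admissible rough velocity field on an $m$-dimensional manifold $M$.

\begin{lemma}
\label{lem:gluing}
Let $Y:[a,b]\to M$. Suppose that $[a,b]$ can be divided into finitely many consecutive compact intervals $I_j$ such that each $Y|_{I_j}$ is a solution in some chart $x_j$. Then $Y$ is an integral curve.
\end{lemma}

\begin{proof}
The curve $Y$ is continuous. Let $I$ be a compact interval and $(U,x)$ a chart with $Y(I)\subseteq U$. For a nonempty $J=I\cap I_j$, cut off the field of the chart $x_j$ near the compact set $x_j(Y(J))$, and choose $\phi\in C_c^\infty(\Rsf^m,\Rsf^m)$ equal to $x\circ x_j^{-1}$ near that set. By \eqref{eq:chain} and the transformation rule for $f$, the path $x\circ Y$ is a solution on $J$.

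Next, cut off the field of the chart $x$ near $x(Y(I))$. If $x\circ Y$ is a solution on two adjacent subintervals of $I$, then \eqref{eq:three-point}, with $u$ their common endpoint, shows that it is a solution on their union. After finitely many such steps, it is a solution on $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) For $q\in M$, take a chart $x$ onto $\Rsf^m$ with $x(q)=0$ and cut off its field near the closed ball of radius two. Let $\eta$ and $L$ be the constants of the cut-off, and choose $\eta_q\in(0,\eta]$ such that $L\rho_{st}\le1$ whenever $t-s\le\eta_q$. Proposition~\ref{prop:existence} provides a solution on any interval of length at most $\eta_q$, starting from any point of $V_q:=\{|x|<1\}$. By \eqref{eq:apriori}, it stays in the ball of radius two, so it is a solution for $f$ in the chart $x$. Taking $q=Y_0$ and applying Lemma~\ref{lem:gluing} proves (a).

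(b) Cover the support of $f$ by finitely many sets $V_q$, and divide $[S,T]$ into finitely many intervals shorter than each of the corresponding $\eta_q$. On every such interval and from every point of $M$, there is a solution in some chart: use the one just constructed if the point lies in the support, and the constant path otherwise. Concatenate these solutions, beginning at $Y_0$, and apply Lemma~\ref{lem:gluing}.

(c) By continuity, there is a largest $a$ such that the two curves agree on $[S,a]$. Suppose that $a<T$. On some $[a,b]$ with $b>a$, both curves lie in one chart onto $\Rsf^m$, where they are solutions $y$ and $\tilde y$. The pair $(y,\tilde y)$ is a solution for the field $(f_\tau(y),f_\tau(\tilde y))$ on $\Rsf^m\times\Rsf^m$, which is admissible because \eqref{eq:admissible} holds in each factor. In the linear coordinates $(y,z)=(y,\tilde y-y)$, this field reads
\[
	g_\tau(y,z)=\bigl(f_\tau(y),\ f_\tau(y+z)-f_\tau(y)\bigr).
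\]
Its second component vanishes at $z=0$. By Proposition~\ref{prop:dilation}, $\tilde y=y$ on $[a,c]$ for some $c>a$, contrary to the choice of $a$.
\end{proof}

\section{Invariance of submanifolds for RDEs}
\label{sec:invariance}

Let $N$ be a properly embedded, and hence closed, submanifold of $M$. A \emph{slice chart} is a chart $(y,z)$ of $M$ with values in $\Rsf^k\times\Rsf^\ell$ in which $N$ is given by $z=0$. Every point of $N$ lies in a slice chart onto $\Rsf^k\times\Rsf^\ell$: restrict a slice chart centered at that point to a cube and stretch each coordinate.

We call $f$ \emph{tangent} to $N$ if $f''_\tau(y,0)=0$ for all $\tau$ in every slice chart. This is the condition $f(N)\subseteq\operatorname{Im}R^2_n\iota$ of \cite[Theorem 5.1]{BelCou26}, where $\iota:N\to M$ is the inclusion. Indeed, $R^2_n\iota$ acts in coordinates by \eqref{eq:push}, and $\iota(y)=(y,0)$ is linear, so the image consists of the families whose second components vanish. Admissibility is a standing assumption in \cite{BelCou26} from the end of its Section 4.2 onward.

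\begin{theorem}
\label{thm:invariance}
For an admissible rough velocity field $f$ on $M$ and a properly embedded submanifold $N\subseteq M$, the following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The field $f$ is tangent to $N$.
\item For every branched rough path $X$, on any interval $[S,T]$ and with any regularity $p\in[1,3)$ and any control, each integral curve $Y:[S,T]\to M$ of $f$ driven by $X$ that starts in $N$ remains in $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). As $N$ is closed, there is a largest $a$ with $Y([S,a])\subseteq N$. If $a<T$, then Proposition~\ref{prop:dilation}, applied in a slice chart onto $\Rsf^k\times\Rsf^\ell$ around $Y(a)$, shows that $Y$ remains in $N$ for some time after $a$. Hence $a=T$.

Assume (2), and fix a slice chart and a point $q\in N$ in it. For arbitrary real numbers $\xi^\alpha$ and $\zeta^{\alpha\beta}$,
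\[
	X^\alpha_{st}:=\xi^\alpha(t-s),
	\qquad
	X^{\tr}_{st}:=\tfrac12\xi^\alpha\xi^\beta(t-s)^2+\zeta^{\alpha\beta}(t-s)
\]
is a branched rough path on $[0,1]$ with $p=2$ and $\omega(s,t)=t-s$. Theorem~\ref{thm:main}(a) gives an integral curve from $q$ on a short interval, and by (2) its $z$-component is zero for small times. Definition~\ref{def:solution} with $s=0$ then yields
\[
	t\,\bigl(\xi^\alpha f''_\alpha(q)+\zeta^{\alpha\beta}f''_{\tr}(q)\bigr)=O(t^{3/2})
	\qquad\text{as }t\downarrow0.
\]
Since $\xi$, $\zeta$, and $q$ are arbitrary, all $f''_\alpha$ and $f''_{\tr}$ vanish on the slice. In particular, $f_\alpha$ is tangent to the slice and $f''_\beta$ is zero along it, so $Df''_\beta\,f_\alpha=0$ there. By \eqref{eq:admissible}, $f''_{\fo}$ vanishes on the slice as well.
\end{proof}

\section{Concluding remark}

The dilation argument is also quantitative. Drop the assumption $z_a=0$ in Proposition~\ref{prop:dilation}, and suppose that $c-a\le\eta$, $L\rho_{ac}\le\frac12$, and $|z|\le1$ on $[a,c]$. The last step of the proof then gives $\lambda\le|z_a|+\lambda/2$, that is, $\max_{[a,c]}|z|\le2|z_a|$. For $z=\tilde y-y$, this is a local Lipschitz estimate in the initial condition, obtained here as a by-product. We have used the smoothness assumed in \cite{BelCou26} freely, since the constants involve four derivatives of the field. For sharp regularity assumptions in the Euclidean case, see \cite{Dav08}.

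\end{document}
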